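\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[Optimal Solutions for Causal Variational Principles]
{On the Existence and Uniqueness of Optimal Solutions for Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Def]{Example}

\newcommand{\QEDrem}{\ \hfill $\Diamond$}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\J}{{\mathscr{J}}}
\newcommand{\G}{{\mathscr{G}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Finster and Grotz on the existence and
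uniqueness of optimal solutions of the initial value problem for causal
variational principles. One inequality eliminates the external potential. What
remains is an optimization problem on a fixed compact set of measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a causal variational principle, space-time is the support of a measure which
minimizes a double integral (for the physical background see the
textbook~\cite{FKT}). The existence theory goes back to~\cite{F}, and the
structure of minimizers is studied in~\cite{FS, BF}. An initial value problem was
posed and solved by Finster and Grotz~\cite{FG}. The purpose of this paper is to
simplify their proof.

We work under the standing assumptions of~\cite[Section~3]{FG}. Thus $(\I,d)$ is
a non-empty compact metric space, and the \emph{Lagrangian}
$\L:\I\times\I\to[0,\infty)$ is continuous and symmetric, with $\L(x,x)>0$ for
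all~$x$. An \emph{external potential} is an element of the set $\B^+(\I)$ of
bounded, non-negative, lower semi-continuous functions. Given such a
function~$\phi$, one minimizes the \emph{action}
\begin{equation}\label{action}
\Sact[\rho,\phi]=\iint_{\I\times\I}\L(x,y)\,d\rho(x)\,d\rho(y)
+2\int_\I(\phi-1)\,d\rho
\end{equation}
over the set $\M^+(\I)$ of finite positive Borel measures. (The Lagrange
multiplier $\mathfrak{s}>0$ has been scaled to one, as in~\cite{FG}.) The initial
value problem asks for a pair $(\rho,\phi)$ in which the minimizer~$\rho$
dominates a prescribed measure~$\rho_0$. There are usually many such pairs, and
four optimization problems (A)--(D) serve to select among them. The main result
of~\cite{FG} has three parts:\footnote{Statement numbers refer to the arXiv
versions of the cited papers.}
\begin{itemize}
\item[(1)] If there is a solution at all, then each of (A)--(D) has a solution
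(\cite[Theorem~3.15]{FG}; here Theorem~\ref{thm-exist}).
\item[(2)] In a so-called definite set, the measure solving (D) is unique
(\cite[Theorem~4.14]{FG}; here Theorem~\ref{thm-unique}).
\item[(3)] The so-called solution germs converge to a unique \emph{maximal
optimal solution}, which solves the initial value problem in~$\I$
(\cite[Theorem~4.16 and Proposition~4.17]{FG}; here Theorem~\ref{thm-max}).
\end{itemize}
In (3) we count $\rho_0$ as a germ, as is done in~\cite{FG}.
Example~\ref{ex-germ} shows that this has to be made part of the definition.

The only earlier proof known to us is the original one (see also the
summary in~\cite{Fover}). To recognize a given measure as a minimizer, it first
produces some minimizer by the direct method, then locates the support of that
minimizer, and finally compares the two measures. Optimal solutions are found by
modifying the potentials along a sequence of pairs $(\rho_n,\phi_n)$, following
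the supports to the limit, and applying this procedure to the limit. Parts (2)
and~(3) each call for the procedure again.

We show instead, by the single estimate~\eqref{key}, that the measures occurring
in solutions form an explicit set~$\Sigma$. This set is compact because it is cut
out by continuous quadratic inequalities. Then (1) is the extreme value theorem,
(2) is the parallelogram law, and (3) follows because the distance between two
comparable measures is the difference of their volumes. We need no existence
theorem for a fixed potential, no lemma on supports or on changing the potential,
and no limit of potentials or supports. The only outside tools are textbook
measure theory and the theorems of Riesz, Banach--Alaoglu and Stone--Weierstrass.
The convergence in~(3) even comes out in the total variation norm.

Several ingredients are borrowed. The conditions defining $\Sigma$ are those
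imposed on the initial data in~\cite[Lemmas~3.11 and~3.12]{FG}. The proofs of
these lemmas also contain a variant of our potential~\eqref{phirho}, an expansion
of the square, and an auxiliary measure like our~$\sigma$. Our variations are
those of~\cite[Section~3.1]{FS} and~\cite[Proposition~2.2]{FG}.
Lemma~\ref{lem-test}\,(ii) is a form of a known fact on positive definite kernels
(see~\cite[Lemma~2.17]{BMV}). Measures with $\L\rho\le1$ on their support, as well
as uniqueness by strict convexity of the energy, are classical in the theory of
capacity (see~\cite{Fu}). What we add is the direct estimate against all competing
measures and the resulting reduction of (1)--(3) to the set~$\Sigma$.

Section~\ref{sec-setup} states the problem and removes the potential from it.
Section~\ref{sec-exist} proves~(1) and, as a by-product, the two remaining
theorems of~\cite{FG}, which concern a fixed potential. Section~\ref{sec-unique}
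proves (2) and~(3). Two examples in Section~\ref{sec-ex} explain points where care
is needed. The domain of dependence of~\cite[Section~4.1]{FG} is an independent
construction which we do not discuss.

\section{Reformulating the Initial Value Problem}\label{sec-setup}

\subsection{Solutions and Optimal Solutions}
For closed $K\subset\I$, let $\M(K)$ be the space of finite signed Borel measures
supported in~$K$. We write
\[ \la f,\mu\ra=\int_\I f\,d\mu,\qquad \L\mu(x)=\int_\I\L(x,y)\,d\mu(y), \]
and call $E(\mu)=\la\L\mu,\mu\ra$ the \emph{energy} and $V(\mu)=\mu(\I)$ the
\emph{volume}. The \emph{initial data} consists of a measure
$\rho_0\in\M^+(\I)$ and a closed, possibly empty set $\I_0\subset\I$. For
$\rho\in\M^+(\I)$ we put
\[ K_\rho=\I_0\cup\supp\rho. \]

\begin{Def}\label{def-sol}
A pair $(\rho,\phi)\in\M^+(\I)\times\B^+(\I)$ is a {\bf solution} in~$\I$ if
$\rho$ minimizes $\Sact[\,\cdot\,,\phi]$ on $\M^+(\I)$ and
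\[ \text{\rm(a)}\ \ \rho\ge\rho_0,\qquad
\text{\rm(b)}\ \ \L\rho+\phi=1\text{ on }\I_0,\qquad
\text{\rm(c)}\ \ E\ge0\text{ on }\M(K_\rho). \]
The initial data is {\bf admissible} if a solution exists.
\end{Def}
\noindent
This is~\cite[Definition~2.4]{FG}. We shall see that for $\I_0=\varnothing$
every minimizer satisfies~(c), so that~\cite[Definition~1.2]{FG}, which asks only
for~(a), is covered too. The optimization problems are to find a solution with
\begin{itemize}
\item[(A)] the least action;
\item[(B)] the least value of $\max_{\supp\rho}\phi$ (read as zero if $\rho=0$);
\item[(C)] the greatest volume;
\item[(D)] the greatest action among the solutions of (C).
\end{itemize}

\subsection{Testing on the Support}
Conditions on the support of a measure can be expressed by integrals.

\begin{Lemma}\label{lem-test}
Let $\lambda\in\M^+(\I)$, $K=\supp\lambda$ and $g\in C^0(\I)$. Then
\begin{itemize}
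\item[(i)] $g\ge0$ on $K$ if and only if $\la f^2g,\lambda\ra\ge0$ for all
$f\in C^0(\I)$;
\item[(ii)] $E\ge0$ on $\M(K)$ if and only if $E(f\lambda)\ge0$ for all
$f\in C^0(\I)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Both ``only if'' parts are clear. For the converse in (i), take $f=\max(-g,0)$.
Then $\la f^3,\lambda\ra\le0$, so $f$ vanishes on~$K$.

For the converse in (ii), let $\varepsilon>0$. For $x\in K$ we set
$k(x,z)=c(x)\max(\varepsilon-d(x,z),0)$, with $c(x)$ chosen such that
$k(x,\cdot)\lambda$ is a probability measure. This is possible because
$x\in\supp\lambda$, and $k$ is continuous on $K\times\I$. Given $\mu\in\M(K)$, the
function $f=\int k(x,\cdot)\,d\mu(x)$ is continuous, and by Fubini's theorem
\[ 0\le E(f\lambda)=\iint\Big(\iint\L(z,w)\,k(x,z)\,k(y,w)\,
d\lambda(z)\,d\lambda(w)\Big)\,d\mu(x)\,d\mu(y). \]
The bracket is an average of $\L$ over $B_\varepsilon(x)\times B_\varepsilon(y)$.
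As $\varepsilon\to0$, it tends to $\L(x,y)$ uniformly. Hence $E(\mu)\ge0$.
\end{proof}

\subsection{Eliminating the External Potential}
We introduce the set
\begin{equation}\label{Sigma}
\Sigma=\big\{\rho\in\M^+(\I)\ \big|\ \rho\ge\rho_0,\ \
\L\rho\le1\text{ on }K_\rho,\ \ E\ge0\text{ on }\M(K_\rho)\big\}.
\end{equation}

\begin{Prp}\label{prp-key}
A measure $\rho$ is part of a solution $(\rho,\phi)$ if and only if
$\rho\in\Sigma$. Every solution satisfies
\begin{equation}\label{values}
\phi=1-\L\rho\ \text{ on }K_\rho\qquad\text{and}\qquad
\Sact[\rho,\phi]=-E(\rho).
\end{equation}
\end{Prp}
\begin{proof}
Let $\rho\in\Sigma$, let $\chi$ be the characteristic function of $K_\rho$, and set
\begin{equation}\label{phirho}
\phi_\rho=1-\chi\,\L\rho.
\end{equation}
This function takes values in $[0,1]$. It is lower semi-continuous, since
$K_\rho$ is closed and $\L\rho$ is continuous and non-negative. Conditions
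(a)--(c) hold by construction. For every $\nu\in\M^+(\I)$ we have
$E(\nu)\ge E(\chi\nu)$ because $\L\ge0$, and $\chi\nu-\rho\in\M(K_\rho)$.
Therefore
\begin{equation}\label{key}
\Sact[\nu,\phi_\rho]=E(\nu)-2\la\L\rho,\chi\nu\ra
\ \ge\ E(\chi\nu-\rho)-E(\rho)\ \ge\ -E(\rho),
\end{equation}
with equality for $\nu=\rho$. So $(\rho,\phi_\rho)$ is a solution.

Conversely, let $\rho$ minimize $\Sact[\,\cdot\,,\phi]$ and put
$\ell=\L\rho+\phi-1$. Whenever $\rho+t\mu\ge0$,
\[ 0\le\Sact[\rho+t\mu,\phi]-\Sact[\rho,\phi]=2t\,\la\ell,\mu\ra+t^2E(\mu). \]
Taking $\mu=\delta_x$ and $t\searrow0$ gives $\ell\ge0$. For $\mu=f\rho$ with
$f\in C^0(\I)$, small $t$ of either sign are allowed, so $\la\ell,f\rho\ra=0$ and
$E(f\rho)\ge0$. (By Lemma~\ref{lem-test}\,(ii), condition~(c) is thus automatic if
$\I_0=\varnothing$.) The case $f=1$ reads $\la\phi-1,\rho\ra=-E(\rho)$, which
gives the value of the action. It also shows that the open set $\{\ell>0\}$ is
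$\rho$-null, so that $\ell=0$ on $\supp\rho$. If $(\rho,\phi)$ is a solution, then
by~(b) we have $\ell=0$ on all of $K_\rho$. This proves~\eqref{values}. Since
$\phi\ge0$, it follows that $\L\rho\le1$ on $K_\rho$, and hence $\rho\in\Sigma$.
\end{proof}

If $\rho\ge\rho_0$, then $K_{\rho_0}\subset K_\rho$ and $\L\rho_0\le\L\rho$.
Consequently,
\begin{equation}\label{adm}
\text{the initial data is admissible}\iff\Sigma\ne\varnothing\iff\rho_0\in\Sigma.
\end{equation}

\section{Existence Results}\label{sec-exist}

\subsection{Compactness of the Solution Set}
We give $\M^+(\I)$ the weak-$*$ topology. By the Riesz and Banach--Alaoglu
theorems, the sets $\{V\le C\}$ are compact. For $h\in C^0(\I\times\I)$, the
function $\rho\mapsto\iint h\,d\rho\,d\rho$ is continuous. Indeed, this is clear
if $h$ is a finite sum of products $u(x)v(y)$. Such sums are uniformly dense by
the Stone--Weierstrass theorem, and replacing $h$ by $h'$ changes the integral by
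at most $\|h-h'\|_\infty V(\rho)^2$.

In particular, $E$ attains a minimum $m$ on the probability measures. We have
$m>0$, because $\L\ge0$ everywhere and $\L>0$ near $(x,x)$, where $x$ is any point
in the support of a minimizing measure. By homogeneity,
\begin{equation}\label{coercive}
E(\rho)\ge m\,V(\rho)^2\qquad\text{for all }\rho\in\M^+(\I).
\end{equation}

\begin{Lemma}\label{lem-compact}
The set $\Sigma$ is compact, and $V\le1/m$ on $\Sigma$.
\end{Lemma}
\begin{proof}
For $\rho\in\Sigma$, integrating $\L\rho\le1$ gives
$mV(\rho)^2\le E(\rho)\le V(\rho)$. It remains to see that $\Sigma$ is closed. Let
$\sigma=\sum_n2^{-n}\delta_{x_n}$ for a dense sequence $(x_n)$ in $\I_0$, or
$\sigma=0$ if $\I_0=\varnothing$. Then $K_\rho=\supp(\rho+\sigma)$. By
Lemma~\ref{lem-test}, $\rho\in\Sigma$ if and only if for all $f\in C^0(\I)$,
\[ \la f^2,\rho-\rho_0\ra\ge0,\qquad
\big\la f^2(1-\L\rho),\rho+\sigma\big\ra\ge0,\qquad
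E\big(f(\rho+\sigma)\big)\ge0. \]
Each left side is a sum of a constant and of integrals of fixed continuous
functions against $\rho$ and $\rho\otimes\rho$. It is therefore continuous
in~$\rho$.
\end{proof}

\subsection{Solving the Optimization Problems}
\begin{Thm}\label{thm-exist}
For admissible initial data, each of the problems {\rm(A)--(D)} has a solution.
\end{Thm}
\begin{proof}
By Proposition~\ref{prp-key}, these are problems on the non-empty compact
set~$\Sigma$. Problems (A) and (C) ask to maximize the continuous functions $E$
and $V$, respectively. Problem (D) asks to minimize $E$ on the non-empty compact
set of maximizers of~$V$. Problem (B) asks to minimize
\begin{equation}\label{b}
b(\rho)=\max_{\supp\rho}\,(1-\L\rho)\ \ge0.
\end{equation}
For $t\ge0$, Lemma~\ref{lem-test}\,(i) shows that $b(\rho)\le t$ if and only if
$\la f^2(t-1+\L\rho),\rho\ra\ge0$ for all $f\in C^0(\I)$. These are closed
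conditions, so $b$ is lower semi-continuous. Hence all four extrema are attained.
\end{proof}

\subsection{Minimizers for a Fixed Potential}
The following statement is not used elsewhere in this paper. It
recovers~\cite[Theorems~3.8 and~3.9]{FG}.

\begin{Prp}
For every $\phi\in\B^+(\I)$, the action $\Sact[\,\cdot\,,\phi]$ has a minimizer.
A measure $\rho\in\M^+(\I)$ is a minimizer provided that $\L\rho+\phi=1$ on
$\supp\rho$, that $E\ge0$ on $\M(\supp\rho)$, and that $\phi\ge1$ outside
$\supp\rho$.
\end{Prp}
\begin{proof}
The function $\phi$ is the increasing limit of the continuous functions
$x\mapsto\inf_y(\phi(y)+n\,d(x,y))$, so the action is lower semi-continuous by
monotone convergence. It vanishes at zero, and by~\eqref{coercive} it is positive
outside the compact set $\{V\le2/m\}$. Hence it attains its minimum.

A measure $\rho$ as in the second claim lies in $\Sigma$ for the data
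$(0,\varnothing)$, and $\phi\ge\phi_\rho$ with equality on $\supp\rho$.
By~\eqref{key}, $\Sact[\nu,\phi]\ge\Sact[\nu,\phi_\rho]\ge-E(\rho)=\Sact[\rho,\phi]$
for all $\nu\in\M^+(\I)$.
\end{proof}

\section{Uniqueness Results}\label{sec-unique}
From now on the initial data is admissible. (In~\cite[Section~4.2]{FG} it is also
assumed to be non-zero, with $K_{\rho_0}$ definite. We do not need this.)

Let $\J\subset\I$ be a non-empty closed set containing $K_{\rho_0}$. Solutions
in~$\J$ are defined by replacing $\I$ with $\J$ in Definition~\ref{def-sol}. The
conditions in~\eqref{Sigma} involve only the points of~$K_\rho$. Hence, by
Proposition~\ref{prp-key} applied to~$\J$, the measures occurring in solutions
in~$\J$ are exactly those in $\Sigma\cap\M(\J)$. By~\eqref{adm} they include
$\rho_0$, so Theorem~\ref{thm-exist} applies in~$\J$.

\subsection{Optimal Solutions in Definite Sets}
\begin{Def}
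Such a set $\J$ is {\bf definite} if
\begin{itemize}
\item[(i)] $E(\mu)>0$ for all non-zero $\mu\in\M(\J)$, and
\item[(ii)] every solution $(\rho,\phi)$ in $\J$ satisfies $\L\rho\le1$ on all
of~$\J$.
\end{itemize}
\end{Def}

\begin{Thm}\label{thm-unique}
In a definite set $\J$, all solutions of {\rm(D)} have the same measure~$\rho_\J$.
Their potentials agree on $K_{\rho_\J}$.
\end{Thm}
\begin{proof}
Let $\rho$ and $\tilde\rho$ be the measures of two such solutions. They have the
same volume and, by~\eqref{values}, the same energy. By (i) and (ii), their
midpoint lies in $\Sigma\cap\M(\J)$. It also has maximal volume, and so it
competes in~(D). The parallelogram law gives
\[ E(\rho)\le E\Big(\frac{\rho+\tilde\rho}{2}\Big)
=E(\rho)-\frac14\,E(\rho-\tilde\rho). \]
Thus $\rho=\tilde\rho$ by (i). The last claim follows from~\eqref{values}.
\end{proof}

\subsection{The Maximal Optimal Solution}
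\begin{Def}\label{def-germ}
For definite $\J$, the pair $(\J,\rho_\J)$ is a {\bf solution germ} if
$\rho_{\J'}\ge\rho_\J$ for every definite set $\J'$ with
$V(\rho_{\J'})\ge V(\rho_\J)$. The set $\G$ consists of $\rho_0$ and the measures
of all solution germs.
\end{Def}
\noindent
We put $V_*=\sup_\G V$, which is finite because $\G\subset\Sigma$. A sequence in
$\G$ is \emph{volume-maximizing} if its volumes tend to~$V_*$. The total variation
norm is denoted by $\|\cdot\|$.

\begin{Thm}\label{thm-max}
There is a monotone increasing, volume-maximizing sequence in~$\G$. All
volume-maximizing sequences in $\G$ converge in norm, hence also weak-$*$, to one
and the same measure~$\rho_*$. This measure is part of a solution $(\rho_*,\phi)$
in~$\I$, and $\phi$ is uniquely determined on $K_{\rho_*}$.
\end{Thm}
\begin{proof}
By Definition~\ref{def-germ} and condition (a), any $\rho,\tilde\rho\in\G$ with
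$V(\rho)\le V(\tilde\rho)$ satisfy $\rho\le\tilde\rho$. Therefore
\[ \|\tilde\rho-\rho\|=|V(\tilde\rho)-V(\rho)|
\qquad\text{for all }\rho,\tilde\rho\in\G. \]
Choose a sequence in $\G$ whose volumes are non-decreasing and tend to~$V_*$. It
is monotone increasing and Cauchy in the Banach space $\M(\I)$. Its limit
$\rho_*$ satisfies
\[ \|\rho_*-\rho\|=V_*-V(\rho)\qquad\text{for all }\rho\in\G, \]
so every volume-maximizing sequence converges to $\rho_*$. As $\Sigma$ is closed,
$\rho_*\in\Sigma$. Proposition~\ref{prp-key} gives the remaining claims.
\end{proof}

The measure $\rho_*$ is the maximal optimal solution of~\cite{FG}. If at least one
solution germ exists, the inclusion of $\rho_0$ in $\G$ has no effect: the measure
of every germ dominates $\rho_0$, so $V_*$ is the supremum over the germs, and the
sequence in the proof can be chosen among them.

\section{Examples}\label{sec-ex}
In both examples $\I$ is finite and $\I_0=\varnothing$. We write measures as
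vectors of weights.

\subsection{A System without Solution Germs}
It is asserted in~\cite[after Definition~4.15]{FG} that $(\supp\rho_0,\rho_0)$ is
a solution germ. The measure $\rho_0$ does lie below every solution, but it need
not be optimal in any definite set. The following variant of the causal
wedge~\cite[Section~5.2]{FG} shows that the existence claim
of~\cite[Theorem~4.16]{FG} can fail unless $\rho_0$ is admitted by convention.

\begin{Example}\label{ex-germ}
Let $\I=\{1,2,3\}$, $\rho_0=(0,\frac12,0)$ and
\[ \L=\begin{pmatrix}1&\frac12&1\\[2pt] \frac12&1&\frac12\\[2pt]
1&\frac12&1\end{pmatrix}. \]
The set $\I$ is not definite, because $(1,0,-1)$ has energy zero. The solutions in
$\{1,2\}$ have the measures $(p,q,0)$ with
\[ p\ge0,\qquad q\ge\tfrac12,\qquad p+\tfrac q2\le1,\qquad\tfrac p2+q\le1. \]
Adding the last two inequalities gives $p+q\le\frac43$, with equality only for
$p=q=\frac23$. Using the symmetry $1\leftrightarrow3$, we find that the definite
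sets are $\{2\}$, $\{1,2\}$ and $\{2,3\}$, with the optimal measures
\[ (0,1,0),\qquad(\tfrac23,\tfrac23,0),\qquad(0,\tfrac23,\tfrac23). \]
In particular, the data satisfies all assumptions of~\cite[Section~4.2]{FG}. The
three measures are pairwise incomparable and have the volumes
$1,\frac43,\frac43$. So there is no solution germ, and $\rho_*=\rho_0$. \QEDrem
\end{Example}

\subsection{A Discontinuity in Problem (B)}
The function $b$ in~\eqref{b} is in general only lower semi-continuous.

\begin{Example}
Let $\I=\{1,2\}$, let $\L$ be the identity matrix and $\rho_0=(1,0)$. Then
$\Sigma=\{(1,t)\,|\,0\le t\le1\}$. The function $b$ equals $1-t$ for $t>0$, but it
vanishes at $t=0$, where the second point leaves the support. \QEDrem
\end{Example}

\begin{thebibliography}{9}

\bibitem{BF}
Y.~Bernard and F.~Finster, \emph{On the structure of minimizers of causal
variational principles in the non-compact and equivariant settings},
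arXiv:1205.0403, Adv. Calc. Var. \textbf{7} (2014).

\bibitem{BMV}
D.~Bilyk, R.W.~Matzke, and O.~Vlasiuk, \emph{Positive definiteness and the
Stolarsky invariance principle}, arXiv:2110.04138 (2021).

\bibitem{F}
F.~Finster, \emph{Causal variational principles on measure spaces},
arXiv:0811.2666, J. Reine Angew. Math. \textbf{646} (2010).

\bibitem{Fover}
F.~Finster, \emph{Causal fermion systems -- an overview}, arXiv:1505.05075 (2015).

\bibitem{FG}
F.~Finster and A.~Grotz, \emph{On the initial value problem for causal variational
principles}, arXiv:1303.2964 (2013).

\bibitem{FKT}
F.~Finster, S.~Kindermann, and J.-H.~Treude, \emph{Causal Fermion Systems: An
Introduction to Fundamental Structures, Methods and Applications},
arXiv:2411.06450 (2024).

\bibitem{FS}
F.~Finster and D.~Schiefeneder, \emph{On the support of minimizers of causal
variational principles}, arXiv:1012.1589, Arch. Ration. Mech. Anal. \textbf{210}
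(2013).

\bibitem{Fu}
B.~Fuglede, \emph{On the theory of potentials in locally compact spaces},
Acta Math. \textbf{103} (1960), 139--215.

\end{thebibliography}
\end{document}
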